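\documentclass[twoside]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[boxruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\TL}{\widetilde{O}}
\newcommand{\est}{\mathit{est}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\pivot}{\mathit{pivot}}
\newcommand{\ball}{\mathit{ball}}

\title{Simple and Deterministic 2-Approximate Shortest Paths\\ for close vertex pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta (FOCS 2025) gave a randomized combinatorial algorithm that runs in $\TL(n^{2+\frac1k})$ time\footnote{$\TL(\cdot)$ suppresses polylogarithmic factors in $n$. Logarithms are to base 2.} and 2-approximates every distance of at least $O(\log k)$ in an undirected, unweighted graph. We give a short, self-contained proof of this theorem. Our algorithm performs one round of Dijkstra searches at each level of a hierarchy of pivots, and no level uses the estimates of another. The analysis selects a single level for each pair and applies the triangle inequality. The algorithm is also deterministic, and it handles every pair at distance at least $10\log k+2$.
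\end{abstract}

\section{Introduction}

Consider a simple, undirected, unweighted graph $G=(V,E)$ on $n$ vertices and $m$ edges, and write $|st|$ for the distance between $s$ and $t$. An algorithm for approximate all-pairs shortest paths (APSP) outputs a number $\est(s,t)$ for each pair. The algorithm is $(\alpha,\beta)$-approximate if
\[
|st|\le \est(s,t)\le \alpha|st|+\beta .
\]
We shorten $(2,0)$-approximate to 2-approximate. A $(2,1)$-approximation can be found in $\TL(n^2)$ time \cite{BermanK07,Sommer16,Knudsen17}. It is open whether a combinatorial algorithm, that is, one without fast matrix multiplication (FMM), can remove the additive term in the same time.

More is known if the closest pairs are excused. The additive approximations of Dor, Halperin and Zwick \cite{DorHZ00} give a 2-approximation for distances of at least $k$ in $\TL(n^{2+O(1/k)})$ time. Roditty \cite{Roditty23} and Saha and Ye \cite{SahaY24} sharpened this trade-off. Gupta \cite{Gupta25} then lowered the threshold exponentially, to $18(\log k+1)$ in $\TL(n^{2+1/k})$ time (see Table~\ref{tab:results}). We reprove Gupta's theorem in a slightly stronger form.

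\begin{table}[h]
\centering
\begin{tabular}{l|l|l|l}
\toprule
Time & Smallest distance handled & Type & Source\\
\midrule
$\TL(n^{2+O(1/k)})$ & $k$ & combinatorial & \cite{DorHZ00,Roditty23,SahaY24}\\
$\TL(n^{2+1/k})$ & $18(\log k+1)$ & combinatorial, randomized & \cite{Gupta25}\\
$\TL(n^{2})$ & a constant & FMM, randomized & \cite{GuptaS26}\\
\midrule
$\TL(n^{2+1/k})$ & $10\log k+2$ & combinatorial, deterministic & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{2-approximate APSP above a distance threshold.}
\label{tab:results}
\end{table}

\begin{theorem}\label{thm:main}
Let $k\ge2$ be a power of two. A deterministic combinatorial algorithm computes, in $\TL(n^{2+\frac1k})$ time, estimates $\est(s,t)\ge|st|$ for all pairs, such that $\est(s,t)\le2|st|$ whenever $|st|\ge10\log k+2$.
\end{theorem}

For $k=\Theta(\log n)$ the time is $\TL(n^2)$ and the threshold is $O(\log\log n)$. Every finite estimate is the length of a walk in $G$, which the algorithm can report.

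The proof in \cite{Gupta25} begins with two black boxes: a $(2,1)$-approximate APSP algorithm and the 2-approximation of Baswana and Kavitha \cite{BaswanaK06}. A three-part procedure, \textsc{EnsureCloseness}, then constrains the pairs that remain. A base-case algorithm and a second three-part procedure pass an additive estimate down a hierarchy of pivots, by an induction that tracks four special vertices per level. A last procedure treats general $k$. Our proof needs neither black box, no closeness phase and no induction. It has one update rule for all levels and all $k$, and the approximation guarantee follows from two lemmas of a few lines each and three short cases.

Several ingredients are borrowed. From \cite{Gupta25} we take the hierarchy whose ball sizes square at each level, the device of stopping at the first path vertex within distance 1 of a level, and the insight that a badly approximated pair has constrained pivot distances. Searching from a small set of sources in a sparse graph with a star added at the source is due to \cite{DorHZ00}. Pivots and balls are as in \cite{ThorupZ05}, and classifying paths by their largest degree is standard \cite{DorHZ00,Sommer16,DoryFKNWV24}. Lemma~\ref{lem:walk} is a local form of the $+2$ argument of \cite{AingworthCIM99}, in a graph that resembles two levels of the Thorup--Zwick emulator \cite{ThorupZ06}. What is new is the way they are combined: we play the radius of $s$ at one level against the radius of $t$ at the level below.

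\subsection{Other related results}

For all pairs, the best known combinatorial bound on dense graphs is $\TL(n^{2.25})$ \cite{Roditty23}. FMM does better. Saggi and Sapir \cite{SaggiS26} observe that recent bounds for rectangular products bring the algorithms of \cite{DoryFKNWV24,SahaY24} down to $n^{2+o(1)}$ time. Gupta and Shandilya \cite{GuptaS26} add FMM to the techniques of \cite{Gupta25} and obtain a constant threshold in $\TL(n^2)$ time. These algebraic results do not imply the combinatorial theorem of \cite{Gupta25}, and we do not use them.

\section{Preliminaries}
\label{sec:prelim}

Vertices in different components are at distance $\infty$. Our auxiliary graphs are undirected and weighted, and have vertex set $V$. An auxiliary edge $[u,v]$ always has weight exactly $|uv|$. Loops and edges of infinite weight are discarded.

\begin{definition}[Radii, pivots and balls]
For a nonempty set $A\subseteq V$ and a vertex $v$, let $r_A(v)=\min_{a\in A}|va|$. Let $\pivot_A(v)$ be any vertex of $A$ attaining this minimum, and let $\ball_A(v)=\{y\in V: |vy|<r_A(v)\}$.
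\end{definition}

The next two lemmas are standard. Their proofs are in the appendix.

\begin{lemma}[Hitting set]\label{lem:hit}
Given at most $n$ subsets of $V$, each of size at least $q\ge 1$, we can find in $O(n^2)$ time a set of $O(\frac nq\log n)$ vertices that meets all of them.
\end{lemma}

\begin{lemma}[Small balls]\label{lem:balls}
Given an integer $1\le q\le\lceil\sqrt n\rceil$, we can find in $O(n^2)$ time a nonempty set $A$ of $O(\frac nq\log n)$ vertices such that $|\ball_A(v)|<q$ for every $v$. In the same time we find, for every $v$, its pivot, its ball, and the distances from $v$ to these vertices.
\end{lemma}

We first reduce the problem to the following setting.

\begin{assumption}\label{ass:W}
We are given a nonempty set $W\subseteq V$ with $m|W|=\TL(n^2)$. The bound $\est(s,t)\le2|st|$ is required only if some shortest path between $s$ and $t$ has a vertex $x$ with $r_W(x)\le1$.
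\end{assumption}

To justify this, let $D$ range over the powers of two from 1 up to the maximum degree. Let $G_D$ be the spanning subgraph that keeps every edge with an endpoint of degree less than $2D$ in $G$. It has at most $2nD$ edges. By Lemma~\ref{lem:hit}, we can find a set $W_D$ of size $\TL(n/D)$ that contains a neighbor of every vertex of degree at least $D$ in $G$. We solve each of the $O(\log n)$ instances $(G_D,W_D)$ and keep the smallest estimate for each pair. Since $G_D\subseteq G$, no distance is underestimated.

Now take a shortest path in $G$ between $s\ne t$. Let $x$ be a vertex of largest degree on it, and choose $D$ with $D\le\deg(x)<2D$. Then $G_D$ contains the whole path and all edges at $x$. So in $G_D$ the pair has the same distance, and $x$ has a neighbor in $W_D$. This instance therefore takes care of $(s,t)$.

From here on we work with one instance $(G,W)$ as in Assumption~\ref{ass:W}, and all distances, pivots and balls refer to its graph. We run a BFS from every vertex of $W$, in $O((m+n)|W|)=\TL(n^2)$ time. This gives $|vw|$ for all $v\in V$ and $w\in W$, and hence $\pivot_W(v)$ for all $v$.

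\subsection{Notation for the levels}

Let $L=\log k$. We may assume that $k=O(\log n)$, since $n^{1/k}\le 2$ once $k\ge\log n$ and a smaller $k$ gives a lower threshold. Put
\[
q_0=1,\qquad q_i=\left\lceil n^{2^{i-1}/k}\right\rceil\quad(1\le i\le L).
\]
Thus $q_1=\lceil n^{1/k}\rceil$, $q_L=\lceil\sqrt n\rceil$, and $q_{i+1}\le q_i^2$ for $1\le i<L$. Let $A_i$ be the set given by Lemma~\ref{lem:balls} for $q=q_i$, and write $r_i$, $\pivot_i$ and $\ball_i$ for its radii, pivots and balls. The sets $A_i$ need not be nested. All balls at level 0 are empty, so $A_0=V$ and $r_0(v)=0$ for every $v$.

\section{Overview}

Let $x$ be a vertex on a shortest path between $s$ and $t$ with $r_W(x)\le 1$. The route from $s$ to $t$ through $\pivot_W(s)$ is too long by at most $2|sx|+2$. If $x$ is nearer to $s$ than the midpoint is, by at least one step, this is a 2-approximation. The same holds from the side of $t$. So the only difficulty is when $x$ is in the middle of the path, and then we need to save just a constant.

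We can save by walking from $s$ towards $x$ before turning off to $W$. If we turn off at $z$, the bound on the error drops by $2|sz|$. Finding the best $z$ takes a shortest-path search from the target, and searching from all $n$ targets is expensive. So we search only from $A_i$ and reach $t$ through $\pivot_i(t)$, which adds $2r_i(t)$ to the error (see Figure~\ref{fig:route}).

With $\TL(n/q_i)$ searches we can afford a graph with $\TL(nq_i)$ edges. The key point is that such a graph lets us walk from $s$ almost to the boundary of the \emph{next} ball, $\ball_{i+1}(s)$. We thus save about $2r_{i+1}(s)$ and pay $2r_i(t)$. We win if $r_{i+1}(s)$ exceeds $r_i(t)$ by a constant, or if the same happens with $s$ and $t$ exchanged. If neither ever happens, the larger of the two radii grows by only a constant per level, and so $r_L(t)=O(\log k)$. At level $L$ there are so few sources that we can approximate $|st|$ to within $2r_L(t)+2$.

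\begin{figure}[h]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,minimum size=4pt,inner sep=0pt}]
\coordinate (s) at (0,0); \coordinate (z) at (1.5,0);
\coordinate (x) at (5,0); \coordinate (t) at (10,0);
\coordinate (w) at (4,1.3); \coordinate (v) at (9.5,0.8);
\draw[line width=1.2mm,pink] (s)--(z)--(w) to[bend left=8] (v)--(t);
\draw[thick] (s)--(t);
\draw (z)--(w) to[bend left=8] (v)--(t);
\draw[dashed] (-25:1.9) arc (-25:65:1.9);
\node at (0.3,0.9) {$\ball_{i+1}(s)$};
\node[dot,label=below:$s$] at (s) {};
\node[dot,label=below:$z$] at (z) {};
\node[dot,label=below:$x$] at (x) {};
\node[dot,label=below:$t$] at (t) {};
\node[dot,label=above:{$\pivot_W(z)$}] at (w) {};
\node[dot,label=right:{$\pivot_i(t)$}] at (v) {};
\end{tikzpicture}
\caption{The route used at level $i$. Walking to $z$ saves $2|sz|$, and visiting $\pivot_i(t)$ costs $2r_i(t)$.}
\label{fig:route}
\end{figure}

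\section{Organisation of the paper}

Section~\ref{sec:walk} builds the graph for each level and shows that we can walk in it. Section~\ref{sec:main} gives the algorithm, bounds its running time and proves Theorem~\ref{thm:main}.

\section{Walking inside the next ball}
\label{sec:walk}

For $0\le i<L$, the graph $H_i$ has the following edges:
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item $[v,y]$ for every $v\in V$ and every $y\in\ball_i(v)\cup\{\pivot_i(v),\pivot_W(v)\}$;
\item $[u,y]$ for every $u\in A_i$ and every $y\in\ball_{i+1}(u)$.
\end{enumerate}
The top graph $H_L$ is $G$ itself if $m\le n|W|$. Otherwise it consists of the edges $[v,w]$ for all $v\in V$ and $w\in W$. All these weights were computed in Section~\ref{sec:prelim}.

Write $|uv|_i$ for the distance between $u$ and $v$ in $H_i$. With either choice of $H_L$,
\begin{equation}\label{eq:top}
|vw|_L=|vw|\qquad\text{for all } v\in V \text{ and } w\in W.
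\end{equation}

\begin{lemma}\label{lem:walk}
Let $0\le i<L$ and $s,z\in V$. If $|sz|+2<r_{i+1}(s)$, then $|sz|_i\le|sz|+2$.
\end{lemma}

\begin{proof}
Follow a shortest path of $G$ from $s$ to $z$. If the current vertex $v$ has $r_i(v)\ge2$, then all its neighbors lie in $\ball_i(v)$, so the next edge is in $H_i$. Hence we either reach $z$ within $H_i$, and are done, or reach a vertex $a$ with $r_i(a)\le1$. In the second case let $u=\pivot_i(a)$. Then
\[
|su|+|uz|\;\le\;(|sa|+1)+(1+|az|)\;=\;|sz|+2\;<\;r_{i+1}(s)\;\le\;|su|+r_{i+1}(u).
\]
So $z\in\ball_{i+1}(u)$, and $H_i$ contains both $[a,u]$ and $[u,z]$. Therefore $|sz|_i\le|sa|+1+|uz|\le|sz|+2$.
\end{proof}

\section{The Main Algorithm}
\label{sec:main}

\begin{algorithm}[H]
\caption{Estimates for one instance $(G,W)$}
\label{alg:main}
Set $\est(s,t)\leftarrow\infty$ for all $s,t$\;
\For{$i=0$ \KwTo $L$}{
  \ForEach{$v\in A_i$}{
    Run Dijkstra's algorithm from $v$ in $H_i\cup\{[v,w]:w\in W\}$, obtaining $\dist_i(v,\cdot)$\;
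  }
  \ForEach{$(s,t)\in V\times V$}{
    Set both $\est(s,t)$ and $\est(t,s)$ to $\min\{\est(s,t),\ \dist_i(\pivot_i(t),s)+r_i(t)\}$\;
  }
}
\end{algorithm}
\medskip

Each edge used is an edge of $G$ or stands for a path in one of our BFS trees. So each finite estimate is the length of a walk in $G$, which can be read off the stored BFS and Dijkstra trees. In particular, $\est(s,t)\ge|st|$. In the other direction we need only one inequality.

\begin{lemma}\label{lem:detour}
For all $s,t\in V$, $w\in W$ and $0\le i\le L$, we have $\est(s,t)\le|sw|_i+|wt|+2r_i(t)$.
\end{lemma}

\begin{proof}
The search from $v=\pivot_i(t)$ can take the edge $[v,w]$, whose weight is at most $r_i(t)+|wt|$, and then go from $w$ to $s$ in $H_i$. The update adds another $r_i(t)$.
\end{proof}

\subsection{Running time}

For $i<L$, the graph $H_i$ has $O(nq_i+|A_i|q_{i+1})$ edges, and each search adds at most $n$ more. Since $|A_i|=\TL(n/q_i)$, the searches at level $i$ take time
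\[
\TL\left(\frac n{q_i}\Bigl(nq_i+\frac n{q_i}\,q_{i+1}\Bigr)\right)=\TL\left(n^2+n^2\,\frac{q_{i+1}}{q_i^2}\right).
\]
This is $\TL(n^{2+1/k})$ for $i=0$ and $\TL(n^2)$ for $1\le i<L$. The graph $H_L$ has at most
\[
\min\{m,n|W|\}\le\sqrt{n\cdot m|W|}=\TL(n^{3/2})
\]
edges, so the $\TL(\sqrt n)$ searches at level $L$ take $\TL(n^2)$ time. Everything else takes $\TL(n^2)$ time per level. There are $O(\log\log n)$ levels and $O(\log n)$ instances, so the total is $\TL(n^{2+1/k})$.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $d=|st|$ be finite and at least $10L+2$. As in Assumption~\ref{ass:W}, fix a shortest path between $s$ and $t$ and a vertex $x$ on it with $r_W(x)\le1$. It remains to show that $\est(s,t)\le2d$. Let $i\le L$ be the \emph{largest} index such that
\[
r_i(s)\le5i\qquad\text{and}\qquad r_i(t)\le5i .
\]
It exists because both radii are 0 at level 0. The estimates are symmetric, so we may exchange $s$ and $t$ in each of the cases below.

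\begin{enumerate}
\item \emph{$\min\{|sx|,|xt|\}\le d/2-1$.}

Say $|sx|\le d/2-1$, and let $w=\pivot_W(s)$. Then $|sw|_0=|sw|\le|sx|+1\le d/2$. Lemma~\ref{lem:detour} at level 0 gives
\[
\est(s,t)\le|sw|+|wt|\le 2|sw|+d\le2d .
\]

\item \emph{$i=L$.}

Let $w=\pivot_W(x)$. By Lemma~\ref{lem:detour} and \eqref{eq:top},
\[
\est(s,t)\le|sw|+|wt|+2r_L(t)\le d+2+10L\le2d .
\]

\item \emph{$i<L$ and $d/2-1<|sx|,|xt|<d/2+1$.}

Since $|sx|+|xt|=d$, this is the only remaining case. By the maximality of $i$, one of the two radii at level $i+1$ exceeds $5i+5$, say $r_{i+1}(s)$. Let $z$ be the vertex of the path with $|sz|=5i+3$. It lies between $s$ and $x$, because $5i+3<5L\le d/2-1<|sx|$. Let $w=\pivot_W(z)$. Then
\[
|zw|\le|zx|+1=|sx|-5i-2\le d/2-5i-1 .
\]
As $|sz|+2<r_{i+1}(s)$, Lemma~\ref{lem:walk} and the edge $[z,w]$ give $|sw|_i\le|sz|+2+|zw|$. By Lemma~\ref{lem:detour},
\begin{align*}
\est(s,t)&\le\bigl(|sz|+2+|zw|\bigr)+\bigl(|zw|+|zt|\bigr)+2r_i(t)\\
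&\le d+2+(d-10i-2)+10i\\
&=2d .
\end{align*}
\end{enumerate}
This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{DFK{\textsuperscript{+}}24}

\bibitem[ACIM99]{AingworthCIM99}
D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani.
Fast estimation of diameter and shortest paths (without matrix multiplication).
\emph{SIAM J. Comput.}, 28(4), 1999.

\bibitem[BK06]{BaswanaK06}
S.~Baswana and T.~Kavitha.
Faster algorithms for approximate distance oracles and all-pairs small stretch paths.
In \emph{FOCS}, 2006.

\bibitem[BK07]{BermanK07}
P.~Berman and S.~P. Kasiviswanathan.
Faster approximation of distances in graphs.
In \emph{WADS}, 2007.

\bibitem[DFK$^+$24]{DoryFKNWV24}
M.~Dory, S.~Forster, Y.~Kirkpatrick, Y.~Nazari, V.~Vassilevska Williams, and T.~de~Vos.
Fast 2-approximate all-pairs shortest paths.
In \emph{SODA}, 2024. arXiv:2307.09258.

\bibitem[DHZ00]{DorHZ00}
D.~Dor, S.~Halperin, and U.~Zwick.
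All-pairs almost shortest paths.
\emph{SIAM J. Comput.}, 29(5), 2000.

\bibitem[GS26]{GuptaS26}
M.~Gupta and M.~Shandilya.
\~Optimal algorithm for 2-approximate all pair shortest paths -- almost.
arXiv:2607.18714, 2026.

\bibitem[Gup25]{Gupta25}
M.~Gupta.
Improved 2-approximate shortest paths for close vertex pairs.
In \emph{FOCS}, 2025. arXiv:2507.19859.

\bibitem[Knu17]{Knudsen17}
M.~B.~T. Knudsen.
Additive spanners and distance oracles in quadratic time.
In \emph{ICALP}, 2017.

\bibitem[Rod23]{Roditty23}
L.~Roditty.
New algorithms for all pairs approximate shortest paths.
In \emph{STOC}, 2023.

\bibitem[Som16]{Sommer16}
C.~Sommer.
All-pairs approximate shortest paths and distance oracle preprocessing.
In \emph{ICALP}, 2016.

\bibitem[SS26]{SaggiS26}
L.~Saggi and A.~Sapir.
Smallest multiplicative stretch for an $\alpha$-APASP below $\TL(n^\omega)$ runtime.
arXiv:2611.04736, 2026.

\bibitem[SY24]{SahaY24}
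B.~Saha and C.~Ye.
Faster approximate all pairs shortest paths.
In \emph{SODA}, 2024. arXiv:2309.13225.

\bibitem[TZ05]{ThorupZ05}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52(1), 2005.

\bibitem[TZ06]{ThorupZ06}
M.~Thorup and U.~Zwick.
Spanners and emulators with sublinear distance errors.
In \emph{SODA}, 2006.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:hit}}

Repeatedly pick a vertex that lies in the largest number of sets not yet met. By averaging, it lies in at least a $q/n$ fraction of them. So at most $ne^{-jq/n}$ sets remain after $j$ rounds, and the process ends after $O(\frac nq\log n)$ rounds.

For the running time, keep for each vertex the number of remaining sets that contain it. Each set is added to these counters once and removed once, in $O(n)$ time. There are at most $n$ rounds, and each finds the largest counter in $O(n)$ time. \qed

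\section{Proof of Lemma~\ref{lem:balls}}

From each vertex $v$, run a BFS and stop as soon as $q$ vertices, counting $v$, have been discovered. Every edge examined has both ends among these vertices. So one search examines $O(q^2)=O(n)$ edges, and all searches together take $O(n^2)$ time. If the component of $v$ has fewer than $q$ vertices, pad the result with vertices at distance $\infty$. We obtain a set $N(v)$ of $q$ vertices with known distances from $v$, and no vertex outside $N(v)$ is closer to $v$ than a vertex inside it.

Let $A$ be the set that Lemma~\ref{lem:hit} returns for the sets $N(v)$. A vertex of $A\cap N(v)$ nearest to $v$ is also a nearest vertex of $A$, and we take it as $\pivot_A(v)$. Every vertex strictly closer to $v$ lies in $N(v)\setminus\{\pivot_A(v)\}$. Hence $\ball_A(v)$ has fewer than $q$ vertices, and a scan of $N(v)$ finds them together with their distances. \qed

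\end{document}
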